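\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bT{{\mathbb T}}
\def\bD{{\mathbb D}}
\def\bC{{\mathbb C}}
\def\E{{\mathbb E}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\ol{\overline}

\begin{document}

\title[Paley's inequality and the polydisc algebra]
{Paley's inequality for measures annihilating the polydisc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Measures on the torus $\bT^n$ are studied whose Fourier coefficients are required to vanish
only on the negative orthant.
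It is proved that Paley's inequality holds for these measures on a subset $E$ of the positive orthant
if and only if the dyadic slabs $2^j\le\xi_i<2^{j+1}$ contain boundedly many points of $E$.
The corresponding multipliers into $\ell^2$ are also determined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our aim is to find, in every dimension, all sets of positive frequencies on which Paley's inequality
holds for the measures that annihilate the polydisc algebra.
We start with the precise formulation of the problem.

I. Let $\Gamma:=\bZ_+^n\setminus\{0\}$, where $\bZ_+=\{0,1,\dots\}$.
A complex measure $\sigma$ on $\bT^n$ will be called {\em annihilating} if
\begin{equation}\label{annih}
\hat\sigma(-\xi)=0\quad\hbox{for}\quad\xi\in\Gamma,
\qquad\hbox{where}\quad \hat\sigma(\xi):=\int_{\bT^n}\zeta^{-\xi}\,d\sigma(\zeta).
\end{equation}
Equivalently, $\int f\,d\sigma=0$ for all $f$ in the polydisc algebra $A(\bD^n)$ with $f(0)=0$.
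The problem is to describe the sets $E\subset\Gamma$ such that
\begin{equation}\label{paley}
\Big(\sum_{\xi\in E}|\hat\sigma(\xi)|^2\Big)^{1/2}\le C_E\|\sigma\|
\quad\hbox{for all annihilating }\sigma.
\end{equation}

II. The answer will be given in terms of the {\em dyadic slabs}
$$
\Delta_{ij}:=\{\xi\in\Gamma: 2^j\le\xi_i<2^{j+1}\},\qquad 1\le i\le n,\quad j\ge0.
$$

For $n=1$, Paley \cite{Paley} proved (\ref{paley}) for lacunary sequences, and Rudin \cite{Rudin57}
showed that it holds only for finite unions of these.
There are two well known directions in which this extends to several variables.
One may strengthen (\ref{annih}) by asking that $\hat\sigma$ vanish on a half-space \cite[\S8.6]{Rudin62},
or everywhere off the positive orthant, as Oberlin \cite{Oberlin} does.
Or one may keep (\ref{annih}), which involves just one of the $2^n$ orthants, and assume that $E$ is a chain.
The latter case is due to Fournier \cite[Theorem 3.2]{F14}, see also \cite{F69,F79}.
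He proves (\ref{paley}) if $E=\{\xi^{1},\xi^{2},\dots\}$ with $\xi^{k+1}-2\xi^{k}\in\Gamma$,
in fact for any partially ordered dual group.
This is the result closest to ours. Its proof uses nested projections and depends on $E$ being totally ordered.
To our knowledge, the problem has remained open for every $n\ge2$ when $E$ is not a finite union of chains,
already for
\begin{equation}\label{example}
E=\big\{(2^{N^2+k},2^{N^2+N-k}): N\ge1,\ 0\le k\le N\big\}.
\end{equation}

We solve it by showing (Theorem~\ref{thm:main}) that (\ref{paley}) holds if and only if
\begin{equation}\label{slab}
\sup_{i,j}\#(E\cap\Delta_{ij})<\infty,
\end{equation}
and, more generally, by describing all multipliers on $\Gamma$ that take the coefficients of
annihilating measures into $\ell^2$.
It follows (Corollary~\ref{cor}) that, in any dimension, every square summable sequence on a set satisfying
(\ref{slab}) is interpolated by the Taylor coefficients of a function in $A(\bD^n)$.

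The heart of the matter is a Khintchine inequality which is uniform over all representing measures of an
algebra defined by $n$ linear orders (Theorem~\ref{thm:moments}). We prove it by induction on $n$.
The induction hypothesis makes sums over separated sets almost orthogonal, but the errors accumulate over
an unbounded number of scales. To overcome this we show that, if the best constant were large,
the large sums could themselves be turned into real cut-off functions that are nearly analytic,
with errors summable over the scales.
A sum over scales is then restricted by these cut-offs and telescoped.
Telescoping over a stopping region is a familiar device in the atomic decomposition of Hardy spaces
\cite{Calderon,DKKP}, although no result of that theory is needed here.

The algebras associated with several orders are described in \S\ref{sec:background}.
In \S\ref{sec:approx} we pass from moment estimates to uniform approximation, and
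in \S\ref{sec:moments} we prove the moment estimates.
Section~\ref{sec:paley} contains the main theorem and
\S\ref{sec:interpolation} its application to interpolation.
A combinatorial lemma is proved in the appendix, \S\ref{sec:appendix}.

\smallskip

\noindent
{\bf Notation.}
We write $[n]:=\{1,\dots,n\}$ and $x_+:=\max\{x,0\}$, and $|U|$ is the length of an interval $U$.
The frequencies of a function on a torus are the points where its Fourier transform is not zero.
The letters $C$, $c$ stand for positive constants that may change from line to line and depend only on $n$,
unless a subscript indicates a further parameter.

\section{Background}\label{sec:background}

Most of the work takes place on a torus with one variable for each point of a finite set of frequencies.
Only the order of these points in each coordinate matters.

\subsection{Algebras associated with several orders}

Let $X$ be a finite set with $n$ linear orders $<_1,\dots,<_n$.
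We write $a\prec b$ if $a<_ib$ for all $i$.
For sets, $Y<_iY'$ and $Y\prec Y'$ mean that the relation holds for all pairs in $Y\times Y'$.
The coordinates on $\bT^X$ are $z_a$, $a\in X$.
The {\em $i$-th leader} of $\alpha\in\bZ^X\setminus\{0\}$ is the $<_i$-largest $a$ with $\alpha_a\ne0$.
We call $\alpha$ {\em $i$-positive} if $\alpha_a>0$ for this $a$.

\begin{definition}\label{def:algebra}
Let $\emptyset\ne I\subset[n]$ and $Y\subset X$.
We denote by $\cA^0_I(Y)$ the space of continuous functions of the variables $z_a$, $a\in Y$,
all of whose frequencies are $i$-positive for every $i\in I$, and set $\cA_I(Y):=\bC+\cA_I^0(Y)$.
We drop $I$ if $I=[n]$ and $Y$ if $Y=X$. The subscript $(i)$ stands for $I=[n]\setminus\{i\}$.
\end{definition}

A sum of $i$-positive vectors is $i$-positive.
Hence $\cA_I(Y)$ is a closed algebra, $\cA^0_I(Y)$ is an ideal in it, and the Haar mean of $F$,
which we denote by $F(0)$, is multiplicative.
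By Runge's theorem, if $F\in\cA_I(Y)$ and $\phi$ is holomorphic near the convex hull of the range of $F$,
then $\phi(F)\in\cA_I(Y)$ and its mean is $\phi(F(0))$.

Adding a vector supported $<_i$-below the $i$-th leader also preserves $i$-positivity.
This gives two product rules.

\smallskip

(P1) If $G\in\cA^0$, the $i$-th leaders of all frequencies of $G$ lie in a final segment $Z$ of $<_i$,
and $F\in\cA_{(i)}(X\setminus Z)$, then $FG\in\cA^0$.

(P2) If $Y\prec Y'$, $G\in\cA^0_I(Y')$, and $F$ is any continuous function of the variables in $Y$,
then $FG\in\cA^0_I(Y\cup Y')$.

\subsection{Representing measures and majorants}

A probability measure on $\bT^Y$ is {\em $I$-representing} if it annihilates $\cA^0_I(Y)$,
and simply {\em representing} if $I=[n]$. Marginals of such measures are of the same kind.
The next lemma is standard in the theory of uniform algebras \cite[Ch.~II]{Gamelin},
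as is the use of the reciprocals of the majorants that it provides.

\begin{lemma}\label{lem:duality}
Let $\phi\ge0$ be continuous on $\bT^Y$.

$(a)$ If $\int\phi\,d\nu<\tau$ for all $I$-representing $\nu$, then there is $H\in\cA_I(Y)$ with
$\Re H>\phi$ and $H(0)=\tau$.

$(b)$ If $\|\phi\|_{L^2(\nu)}<\tau$ for all such $\nu$, then in addition one can have $|\arg H|\le\pi/4$.
\end{lemma}

\noindent
{\bf Proof.}
If (a) fails, the subspace $\Re\cA_I^0(Y)$ misses the open convex set $\{u:u>\phi-\tau\}$ of real
continuous functions. Some real measure $\nu\ne0$ then annihilates the former and is non-negative on the latter.
It is positive, so after normalization it is $I$-representing with $\int\phi\,d\nu\ge\tau$, a contradiction.
For (b), apply (a) to $\phi^2$, take the square root, and use $\Re\sqrt H\ge\sqrt{\Re H}$.
$\qed$

\section{Uniform approximation via moment estimates}\label{sec:approx}

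Given complex numbers $c_a$, $a\in X$, and $Y\subset X$, we set
$$
S_Y:=\sum_{a\in Y}c_az_a,\qquad S:=S_X,\qquad w(Y):=\sum_{a\in Y}|c_a|^2,
$$
and call $w(Y)$ the mass of $Y$. We shall deal with the following two statements about $n$ orders.
In both, the constants are independent of $X$, of the orders, and of the coefficients.

\smallskip

$({\rm M}_n)$ For $2\le p<\infty$ and all representing $\nu$, one has $\|S\|_{L^p(\nu)}\le C_p\,w(X)^{1/2}$.

$({\rm U}_n)$ There is $q\in\cA^0$ such that $\|\ol S-q\|_\infty\le C\,w(X)^{1/2}$.

\begin{proposition}\label{prop:approx}
$({\rm M}_n)$ implies $({\rm U}_n)$.
\end{proposition}

\noindent
{\bf Proof.}
Let $w(X)=1$. A nonempty interval of $<_i$ consists of a median point and two possibly empty intervals,
each with at most half of its mass. Split $X$ repeatedly in this way.
Let $\cD^i_r$, $r\ge0$, consist of the intervals of generation $r$ and their medians, viewed as singletons.
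It has at most $2^{r+1}$ members, each of mass at most $2^{-r}$.
Every final segment of $<_i$ is a disjoint union of such sets, with at most two from each $\cD_r^i$.

A {\em box of rank $r$} is a set $Q=J_1\cap\dots\cap J_n$ with $J_i\in\cD^i_{r_i}$ and $\max r_i=r$.
We count boxes by their representations, so there are at most $2^{n(r+2)}$ of rank $r$.
Put $\phi_Q:=(|S_Q|-2^{-r/4})_+$. By $({\rm M}_n)$ with $p=8(n+1)$, for representing $\nu$,
$$
\int\phi_Q^2\,d\nu\le2^{r(p-2)/4}\int|S_Q|^p\,d\nu\le C2^{-2(n+1)r}.
$$
Lemma~\ref{lem:duality} gives $H_Q\in\cA(Q)$ with $\Re H_Q\ge\phi_Q$, $|\arg H_Q|\le\pi/4$, and
$H_Q(0)\le C2^{-(n+1)r}$. Thus $\sum_QH_Q(0)\le C$.
For $b\in X$ let $Z^i_b:=\{a:a>_ib\}$ and
$$
G^i_b:=1+\sum_{Q\subset Z^i_b}H_Q,\qquad g^i_b:=\Re G^i_b\ge1,\qquad
\Phi^i_b:=\big(G^i_b(0)/G^i_b\big)^2.
$$
An intersection $Y$ of final segments is a disjoint union of boxes, at most $(2r+2)^n$ of which have rank $r$.
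Setting aside the point $b$ if necessary, we see that for such~$Y$
\begin{equation}\label{box-sum}
|S_Y|\le Cg^i_b\quad\hbox{if}\quad Y\subset Z^i_b\cup\{b\}.
\end{equation}

Define
$$
q:=\sum_{a\in X}\ol{c_az_a}\prod_{i=1}^n(1-\Phi^i_a).
$$
Since $1-\Phi^i_a\in\cA^0(Z^i_a)$, all frequencies of $\ol{z_a}(1-\Phi^i_a)$ are $i$-positive,
and the other factors belong to $\cA$. As this holds for each $i$, we have $q\in\cA^0$.

Let $b'$ be the $<_i$-predecessor of $b$ and $d^i_b:=\Phi^i_b-\Phi^i_{b'}$, with $d^i_b:=\Phi^i_b$ for the
smallest $b$. Omit the index $i$ for a moment.
We have $G_b(0)\le C$ and $|G_{b'}-G_b|\le\sqrt2(g_{b'}-g_b)$. Therefore
$$
g_b|d_b|\le C\Big|\frac{G_b(0)}{G_b}-\frac{G_{b'}(0)}{G_{b'}}\Big|
\le C\Big(\frac1{g_b}-\frac1{g_{b'}}\Big)+C\big(G_{b'}(0)-G_b(0)\big),
$$
while $g_b|d_b|\le C$ for the smallest $b$. Summation gives $\sum_bg^i_b|d^i_b|\le C$.

Now $\ol S-q$ is a signed sum, over the nonempty $I\subset[n]$, of the functions
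$$
\sum_a\ol{c_az_a}\prod_{i\in I}\Phi^i_a
=\sum_{(b_i)\in X^I}\ol{S_{\{a:\;a\ge_ib_i,\ i\in I\}}}\;\prod_{i\in I}d^i_{b_i}.
$$
By (\ref{box-sum}) each is bounded in modulus by $C\prod_{i\in I}\sum_bg^i_b|d^i_b|\le C$.
$\qed$

\section{Moment estimates for representing measures}\label{sec:moments}

\begin{theorem}\label{thm:moments}
The statements $({\rm M}_n)$ and $({\rm U}_n)$ hold for every $n\ge1$.
\end{theorem}

If $n=1$, then one of $\pm\alpha$ is $1$-positive for each $\alpha\ne0$.
So Haar measure is the only representing measure, and $({\rm M}_1)$ is Khintchine's inequality.
In view of Proposition~\ref{prop:approx}, it remains to derive $({\rm M}_n)$ from $({\rm U}_{n-1})$ for $n\ge2$.
This occupies the rest of the section.

Fix $N$. Let $B_p$ be the best constant in $({\rm M}_n)$ for sets with at most $N$ points, and $B:=B_2$.
Then $1\le B_p\le\sqrt N$. All sets below have at most $N$ points, and no constant $C$ or $c$ depends on $N$.
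We write $\E$ for the integral with respect to a representing measure.

\subsection{Consequences of the induction hypothesis}

By $({\rm U}_{n-1})$ there is $A=A(n)\ge1$ such that for all $Y\subset X$ and $i\in[n]$ we can find
$$
q^i_Y\in\cA^0_{(i)}(Y)\quad\hbox{with}\quad|\ol{S_Y}-q^i_Y|\le Aw(Y)^{1/2}.
$$
If $Y<_iY'$, then $\E S_{Y'}q^i_Y=0$ by (P1), whence
\begin{equation}\label{orth}
|\E S_{Y'}\ol{S_Y}|\le AB\,w(Y)^{1/2}w(Y')^{1/2}.
\end{equation}
The function $P^i_Y:=S_Yq^i_Y\in\cA^0_{(i)}(Y)$ satisfies
\begin{equation}\label{square}
\big|P^i_Y-|S_Y|^2\big|\le Aw(Y)^{1/2}|S_Y|.
\end{equation}
For $t>0$ with $t\ge Aw(Y)^{1/2}$ this gives $\Re(t^2+P^i_Y)\ge\frac12(t^2+|S_Y|^2)$, and so
\begin{equation}\label{ratio}
\frac{P^i_Y}{t^2+P^i_Y}\in\cA^0_{(i)}(Y),\qquad
\Big|\frac{|S_Y|^2}{t^2+|S_Y|^2}-\frac{P^i_Y}{t^2+P^i_Y}\Big|\le\frac{Aw(Y)^{1/2}}t.
\end{equation}

\begin{lemma}\label{lem:high}
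For $2<p<\infty$ we have $B_p\le C_pB$.
\end{lemma}

\noindent
{\bf Proof.}
Let $w(X)=1$. Split $X$ into a median point and sets $Y<_1Y'$ of mass at most $1/2$.
By (\ref{square}), if $L=L(n,p)$ is large, then $F:=(L+P^1_Y)^{(p-1)/2}\in\cA_{(1)}(Y)$ has $|\arg F|\le\pi/8$,
and $|F|$ is comparable to $(L+|S_Y|^2)^{(p-1)/2}$.
Lemma~\ref{lem:duality} gives $H\in\cA(Y')$ with $\Re H\ge|S_{Y'}|$, $|\arg H|\le\pi/4$, and $H(0)=B$.
By (P1), $\E FH=B\,\E F$. Hence
$$
\E|S_Y|^{p-1}|S_{Y'}|\le C_p\Re\E FH\le C_pBB_p^{p-1}.
$$
For $x,y\ge0$ and $\delta>0$ one has $(x+y)^p\le(1+\delta)(x^p+y^p)+C_{p,\delta}x^{p-1}y$.
Choose $\delta$ so that $\theta:=((1+\delta)2^{1-p/2})^{1/p}<1$.
We obtain $B_p\le1+\theta B_p+C_pB^{1/p}B_p^{1-1/p}$, which implies the claim.
$\qed$

\smallskip

It thus suffices to bound $B$, and we may assume that $B$ exceeds any given constant depending on $n$.
Our next goal is to localize the inequality that defines $B$ without losing its exact constant.

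\begin{definition}\label{def:weight}
A {\em corner} is a set $D=X\setminus(Z_1\cup\dots\cup Z_n)$, where $Z_i$ is a possibly empty final segment
of $<_i$. A continuous function $W:\bT^X\to[0,1]$ is an {\em $(\eps,D)$-weight} if for each $i$ there is
$W^i\in\cA_{(i)}(D)$ with $|W-W^i|\le\eps$.
\end{definition}

\begin{lemma}\label{lem:weight}
Let $W$ be an $(\eps,D)$-weight, $Y\subset X\setminus D$, and $Y_0\subset D$.
Suppose that $\|S_Y\|_{L^2(\nu)}^2\le\beta^2w(Y)$ for all representing $\nu$ on $\bT^Y$,
as is the case for $\beta=B$. Then
\begin{align}
\E W|S_Y|^2&\le w(Y)\big(\beta^2\,\E W+CB^2\sqrt\eps\big),\label{w-diag}\\
|\E WS_Y\ol{S_{Y_0}}|&\le Cw(Y)^{1/2}w(Y_0)^{1/2}\big(B\,\E W+B^2\sqrt\eps\big).\label{w-cross}
\end{align}
\end{lemma}

\noindent
{\bf Proof.}
We may assume that $w(Y)=w(Y_0)=1$ and $0<\eps\le1$.
Take $H\in\cA(Y)$ with $\Re H>|S_Y|^2$ and $H(0)=\beta^2+\eps$.
For $\tau>0$ the function $G:=\tau H/(\tau+H)\in\cA(Y)$ satisfies $|G|\le\tau$, $0<G(0)\le H(0)$, and
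$$
\Re G\ge\tau-\frac{\tau^2}{\tau+|S_Y|^2}\ge|S_Y|^2-\frac{|S_Y|^4}\tau.
$$
Let $G_i$ be the Haar average of $G$ over the variables in $Z_1\cup\dots\cup Z_i$, so that $G_0=G$ and $G_n=G(0)$.
Each frequency of $G_{i-1}-G_i\in\cA^0$ has its $i$-th leader in $Z_i$.
By (P1), $\E W^i(G_{i-1}-G_i)=0$. Therefore $|\E W(G-G(0))|\le2n\tau\eps$, and
$$
\E W|S_Y|^2\le(\beta^2+\eps)\E W+2n\tau\eps+B_4^4/\tau.
$$
The choice $\tau=B^2/\sqrt\eps$ and Lemma~\ref{lem:high} give (\ref{w-diag}).

Next partition $Y$ into sets $Y_i\subset Z_i$. By (P1), $\E W^iS_{Y_i}q^i_{Y_0}=0$. Hence
$$
|\E WS_{Y_i}\ol{S_{Y_0}}|\le A\,\E W|S_{Y_i}|+\eps\,\E|S_{Y_i}q^i_{Y_0}|
\le A(\E W)^{1/2}(\E W|S_{Y_i}|^2)^{1/2}+CB^2\eps,
$$
and (\ref{w-cross}) follows from (\ref{w-diag}) for $Y_i$ with $\beta=B$.
$\qed$

\subsection{Wide sets}

Call $a,b\in X$ {\em incomparable} if neither $a\prec b$ nor $b\prec a$. This includes the case $a=b$.

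\begin{definition}\label{def:wide}
Let $\eta:=10^{-7}$. A set $Y$ is {\em wide} if the sum of $|c_a|^2|c_b|^2$ over the incomparable pairs
$(a,b)\in Y\times Y$ is at least $\eta\,w(Y)^2$.
\end{definition}

\begin{lemma}\label{lem:wide}
There is $\gamma=\gamma(n)>0$ such that, if $B$ is large enough, then
$\E|S_Y|^2\le(1-\gamma)B^2w(Y)$ for every wide set $Y$ and every representing measure on $\bT^Y$.
\end{lemma}

\noindent
{\bf Proof.}
Let $w(Y)=1$ and $\theta:=\eta/(4n)$.
If some point has mass at least $\theta$, then $(\E|S_Y|^2)^{1/2}\le1+B\sqrt{1-\theta}$, which suffices.
Otherwise cut $Y$, in each order, into at most $1+1/\theta$ intervals of mass less than $2\theta$.
Intersecting these partitions, we get at most $C$ cells $Q$.
Any two cells are separated in some order, so by (\ref{orth})
\begin{equation}\label{cells}
\E|S_Y|^2\le\sum_Q\E|S_Q|^2+CB.
\end{equation}
The pairs lying in a common interval of some order contribute at most $2n\theta=\eta/2$ to the sum in
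Definition~\ref{def:wide}. Hence there are cells $Q,Q'$ of mass at least $c$, and indices $i\ne j$,
with $Q<_iQ'$ and $Q'<_jQ$.
By (\ref{cells}), it is enough to improve the bound $B^2w(\cdot)$ by a fixed factor for one of these two cells.
We may therefore assume that $\E|S_Q|^2\ge B^2w(Q)/2$.

Let $u:=|S_Q|^2/(B^2+|S_Q|^2)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:high},
$$
\E u\ge\frac{(\E|S_Q|^2)^2}{\E|S_Q|^2(B^2+|S_Q|^2)}\ge c.
$$
By (\ref{ratio}), $1-u$ is an $(A/B,D)$-weight, where $D$ is an initial segment of $<_i$ that contains $Q$ and
misses $Q'$. So (\ref{w-diag}) yields
$$
\E(1-u)|S_{Q'}|^2\le(1-c)B^2w(Q')+CB^{3/2}.
$$
On the other hand $P^i_QP^j_{Q'}\in\cA^0$. Indeed, the $i$-th leaders come from the second factor,
the $j$-th leaders come from the first, and in the remaining orders both factors have positive frequencies.
Thus $\E P^i_QP^j_{Q'}=0$, and (\ref{square}) gives $\E|S_Q|^2|S_{Q'}|^2\le CB^3$.
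Hence $\E u|S_{Q'}|^2\le CB$. Adding the two estimates we get the required improvement for $Q'$.
$\qed$

\smallskip

The following purely combinatorial lemma, proved in the appendix, supplies wide sets arranged along a chain.

\begin{lemma}\label{lem:chain}
Suppose that all $c_a\ne0$. For points $e_1\prec\dots\prec e_{K-1}$ of $X$, $K\ge1$, define the corners
$$
D_0:=\emptyset,\qquad D_\mu:=\{a:a\preceq e_\mu\}\quad(1\le\mu<K),\qquad D_K:=X,
$$
the {\em blocks} $X_\mu:=D_\mu\setminus D_{\mu-1}$, and the {\em cores} $M_1:=X_1$ and
$M_\mu:=\{a\in X_\mu:a\succ e_{\mu-1}\}$ for $\mu>1$. The points can be chosen so that

$(a)$ $w(M_\mu)\ge w(X_\mu)/2>0$ for all $\mu$;

$(b)$ the wide blocks have total mass at least $w(X)/4$.
\end{lemma}

Note that $D_{\mu-1}\prec M_\mu$.

\subsection{Nearly analytic cut-off functions}

By compactness, $B$ is attained. From now on we fix $X$, the orders, the coefficients and the representing measure
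so that $w(X)=1$ and $\E|S|^2=B^2$. After deleting points we have $c_a\ne0$ for all $a$.
Apply Lemma~\ref{lem:chain}, let $\cW$ be the set of indices of the wide blocks, and put
$$
w_\mu:=w(X_\mu),\qquad u_\mu:=\frac{|S_{M_\mu}|^2}{B^2w_\mu+|S_{M_\mu}|^2}.
$$
By (\ref{ratio}) there are $u^i_\mu\in\cA^0_{(i)}(M_\mu)$ with $|u_\mu-u^i_\mu|\le A/B$.

The vector $(c_a)$ maximizes a Hermitian form on the unit sphere and so is an eigenvector of it.
This means that $\E S_Y\ol S=B^2w(Y)$ for every $Y$, which implies $\E|S_Y|^2\ge B^2w(Y)^2$.
Take $Y=\bigcup_{\mu\in\cW}M_\mu$, so that $w(Y)\ge1/8$.
The sums $S_{M_\mu}$ are orthogonal by (P2), and hence $\sum_{\mu\in\cW}\E|S_{M_\mu}|^2\ge B^2/64$.
By Lemma~\ref{lem:high},
$$
\sum_\mu w_\mu^{-1}\,\E|S_{M_\mu}|^2\big(B^2w_\mu+|S_{M_\mu}|^2\big)\le CB^4.
$$
The Cauchy--Schwarz inequality now gives a constant $\kappa=\kappa(n)\in(0,1)$ such that
\begin{equation}\label{large}
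\sum_{\mu\in\cW}w_\mu\,\E u_\mu\ge8\kappa.
\end{equation}
We assume, as we may, that $B\ge32A/\kappa$.
The point of the next lemma is that its error is $O(1/m)$, although each $u_\mu$ is approximated only
to within $A/B$.

\begin{lemma}\label{lem:cutoff}
Let $m\ge1$ be an integer, $\ell>0$, and $\Lambda$ a set of indices with $\sum_{\mu\in\Lambda}w_\mu\le\ell$
and $w_\mu\le\ell/m^2$ for $\mu\in\Lambda$. Put $M:=\bigcup_{\mu\in\Lambda}M_\mu$.
Then there is a continuous function $\chi$ of the variables in $M$, $0\le\chi\le1$, such that

$(a)$ $\chi=1$ wherever $\sum_{\mu\in\Lambda}w_\mu u_\mu\ge\kappa\ell$;

$(b)$ for each $i$ there is $\chi^i\in\cA^0_{(i)}(M)$ with $|\chi-\chi^i|\le C/m$.
\end{lemma}

\noindent
{\bf Proof.}
Let $\delta:=e^{-\kappa m/10}$. If $\delta>1/2$, then $m\le C$ and we take $\chi=1$, $\chi^i=0$.
Assume $\delta\le1/2$. Divide $\Lambda$ into consecutive, possibly empty, groups $\Lambda_1,\dots,\Lambda_m$ with
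$\sum_{\mu\in\Lambda_k}w_\mu\le2\ell/m$. Let $Y_k:=\bigcup_{\mu\in\Lambda_k}M_\mu$, so that $Y_k\prec Y_{k'}$
for $k<k'$. With $h:=8/(\kappa m)$ and $\chi_0:=0$, define
$$
v_k:=\frac m\ell\sum_{\mu\in\Lambda_k}w_\mu u_\mu,\quad
s_k:=\min\Big\{1,\Big(\frac{4v_k}\kappa-2\Big)_+\Big\},\quad
\chi_k:=\min\Big\{1,h\sum_{l\le k}s_l\Big\},
$$
and $\chi:=\chi_m$. Since $0\le v_k\le2$, the inequality $\sum_kv_k\ge\kappa m$ forces $v_k\ge3\kappa/4$,
and thus $s_k=1$, for at least $\kappa m/8$ values of $k$. This proves (a).

Fix $i$ and $k$, and let $\nu$ be $([n]\setminus\{i\})$-representing on $\bT^{Y_k}$.
Put $\theta_\mu:=m^2w_\mu/\ell\le1$.
Removing the factors one at a time from the top by (P2), we find that
$$
\int\prod_{\mu\in\Lambda_k}(1+2\theta_\mu\Re u^i_\mu)\,d\nu=1.
$$
Each factor is at least
$(1+2\theta_\mu u_\mu)(1-2\theta_\mu A/B)\ge\exp(\theta_\mu u_\mu-4\theta_\mu A/B)$.
As $\sum_{\mu\in\Lambda_k}\theta_\mu\le2m$, we get $\int e^{mv_k}d\nu\le e^{8mA/B}\le e^{\kappa m/4}$.
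By Lemma~\ref{lem:duality} there is $H_k\in\cA_{(i)}(Y_k)$ with
$\Re H_k>e^{m(v_k-\kappa/2)}$ and $H_k(0)=\delta^2$.
The function $\Phi_k:=(\delta+\delta^2)/(\delta+H_k)$ satisfies
$$
1-\Phi_k\in\cA^0_{(i)}(Y_k),\qquad|\Phi_k|\le1+\delta,\qquad|\Phi_k|\le\delta\ \hbox{ where }s_k>0.
$$
Set $f_0:=0$ and $f_k:=f_{k-1}+(\chi_{k-1}-f_{k-1})(1-\Phi_k)$.
By (P2), $f_k\in\cA^0_{(i)}(Y_1\cup\dots\cup Y_k)$. The errors $d_k:=\chi_k-f_k$ obey
$$
d_k=\Phi_kd_{k-1}+(\chi_k-\chi_{k-1}).
$$
Thus $|d_k|\le(1+\delta)|d_{k-1}|$ where $s_k=0$, and $|d_k|\le\frac12|d_{k-1}|+h$ where $s_k>0$.
By induction $|d_k|\le2h(1+\delta)^k$. Since $m\delta\le C$, (b) holds with $\chi^i:=f_m$.
$\qed$

\subsection{Completion of the proof of Theorem~\ref{thm:moments}}

Represent the blocks by consecutive intervals $I_\mu=[t_\mu,t_\mu+w_\mu)$ which partition $[0,1)$.
Write $X[x,y)$ for the union of the blocks $X_\mu$ with $x\le t_\mu<y$.
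Fix an integer $R=R(n)\ge6/\kappa$. Below, $U=[s,s+\delta)$ denotes an $R$-adic subinterval of $[0,1)$ and
$\hat U$ its parent.

We say that $\mu$ {\em belongs to} $U$ if $t_\mu\in U$ and $w_\mu\le|U|$.
Only those $U$ to which some index belongs will be considered. They form a finite tree with root $U_0=[0,1)$.
Let $X_U$ be the union of the blocks whose indices belong to $U$.
It comprises all blocks with $t_\mu\in U$, except possibly the last one, and $w(X_U)\le2|U|$.
Let $U(\mu)$ be the smallest interval to which $\mu$ belongs. Then $|U(\mu)|<Rw_\mu$.

\smallskip

{\bf Step 1: Windows.}
The {\em window} of $U$ is $J_U:=[s-R\delta,s-\delta)$. It lies to the right of the windows of all strict
ancestors of $U$.
If $J_U\subset[0,1)$, let $j(U)$ be the largest integer $j\ge1$ such that the intervals $I_\mu$ with
$w_\mu>4^{-j}\delta$ cover a part of $J_U$ of length at most $\delta$.
If there is no such $j$, or if $J_U\not\subset[0,1)$, let $j(U):=0$. We claim that
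\begin{equation}\label{packing}
\sum_{U:\,j(U)=j}|U|\le C(j+1),\qquad j\ge0.
\end{equation}
In each generation at most $R$ intervals have $J_U\not\subset[0,1)$, and in total these contribute at most $2R$.
For any other $U$ in the sum,
$$
|U|<\sum_{\mu:\,w_\mu>4^{-j-1}|U|}|I_\mu\cap J_U|.
$$
If $I_\mu$ meets $J_U$, then it ends before $s+\delta$, because $U$ contains the left end of a later interval.
So $I_\mu\cap J_U$ lies within $(R+1)\delta$ of the right end of $I_\mu$.
The windows of one generation overlap at most $R$ times, whence
$\sum_{|U|=\delta}|I_\mu\cap J_U|\le R\min\{w_\mu,(R+1)\delta\}$.
The sum of these bounds over $\delta<4^{j+1}w_\mu$ is at most $C(j+1)w_\mu$, and (\ref{packing}) follows.

\smallskip

{\bf Step 2: Weights.}
Let $j_0\ge1$ be an integer to be chosen at the end. The constants $C$ will not depend on it.
Call $U$ {\em fine} if $j(U)\ge j_0$. For fine $U$ let $\chi_U$ be given by Lemma~\ref{lem:cutoff} with
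$$
m=2^{j(U)},\qquad\ell=R\delta,\qquad
\Lambda=\Lambda_U:=\{\mu:I_\mu\subset J_U,\ w_\mu\le4^{-j(U)}\delta\}.
$$
For all other $U$, including $U_0$, let $\chi_U:=1$. Define
$$
\omega_U:=\prod_{U'\supset U}\chi_{U'},\qquad\eps_U:=C2^{-\max\{j(U),j_0\}},
$$
with the constant $C$ of Lemma~\ref{lem:cutoff}. The set $D_U:=X[0,s)$ is a corner disjoint from $X_U$.

If $U$ is fine, then $\omega_{\hat U}$ depends only on the variables in $X[0,s-R\delta)$.
These precede the cores $M_\mu$, $\mu\in\Lambda_U$, in all orders. By (P2),
\begin{equation}\label{absorb}
F\omega_{\hat U}\chi_U^i\in\cA^0_{(i)}(D_U)
\end{equation}
for every continuous function $F$ of the variables in $X[0,s-R\delta)$.
Taking $F=1$ we see that $\omega_U$ is an $(\eps_U,D_U)$-weight. Observe that the errors of the ancestors of $U$
do not enter. If $U$ is not fine the same conclusion holds, since $\omega_U$ equals either $1$ or
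$\omega_{U'}$ for a fine ancestor $U'$. By (\ref{packing}),
\begin{equation}\label{errors}
\sum_U|U|\sqrt{\eps_U}\le Cj_0^22^{-j_0/2},\qquad\sum_{U\ {\rm not\ fine}}|U|\le Cj_0^2.
\end{equation}

We next show that the weights survive on a fixed part of the wide blocks:
\begin{equation}\label{survive}
\sum_{\mu\in\cW}w_\mu\,\E\omega_{U(\mu)}\ge4\kappa.
\end{equation}
Fix a point of $\bT^X$. Let $g:[0,1)\to[0,1]$ be equal to $u_\mu$ on $I_\mu$ for $\mu\in\cW$, and to zero elsewhere.
If $\omega_{U(\mu)}<1$, then $\chi_U<1$ for some fine $U\supset U(\mu)$.
The interval $J:=[s-R\delta,s+2\delta)\cap[0,1)$ contains $I_\mu$ and has length at least $R\delta$.
Its part not covered by the $I_\lambda$, $\lambda\in\Lambda_U$, has length at most $6\delta$.
Indeed, $J\setminus J_U$ accounts for at most $3\delta$, the long intervals for at most $\delta$,
and the short intervals crossing the ends of $J_U$ for at most $2\delta$.
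By Lemma~\ref{lem:cutoff}(a),
$$
\int_Jg\le\kappa R\delta+6\delta\le2\kappa|J|.
$$
The union of these finitely many intervals $J$ is covered by a subfamily with overlap at most two,
so the integral of $g$ over the union is at most $4\kappa$. Therefore
$$
\sum_{\mu\in\cW}w_\mu\omega_{U(\mu)}\ge\int_0^1g-4\kappa=\sum_{\mu\in\cW}w_\mu u_\mu-4\kappa,
$$
and (\ref{survive}) follows from (\ref{large}).

\smallskip

{\bf Step 3: Telescoping.}
For disjoint sets $Y,Y_0$ let
$$
T(Y,Y_0):=|S_{Y\cup Y_0}|^2-|S_{Y_0}|^2=|S_Y|^2+2\Re S_Y\ol{S_{Y_0}}.
$$
Let $x_U:=s-R\delta$ be the left end of $J_U$, and set
$$
V_U:=X[x_U,s),\qquad F_U:=X[x_{\hat U},x_U),\qquad V_\mu:=X[x_{U(\mu)},t_\mu).
$$
Then $w(F_U\cup V_U)\le C|U|$ and $w(V_\mu)\le Cw_\mu$.
The sets $X_{U'}$, where $U'$ is a child of $U$, and the blocks $X_\mu$ with $U(\mu)=U$ divide $X_U$ into runs of
consecutive blocks. Adding these runs to $V_U$ one after another, we obtain
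$$
T(X_U,V_U)=\sum_{U':\,\hat U'=U}T(X_{U'},F_{U'}\cup V_{U'})+\sum_{\mu:\,U(\mu)=U}T(X_\mu,V_\mu).
$$
Also, $T(X_U,F_U\cup V_U)=T(X_U,V_U)+2\Re S_{X_U}\ol{S_{F_U}}$ for $U\ne U_0$, and $T(X_{U_0},V_{U_0})=|S|^2$.
Multiply the displayed identity by $\omega_U$ and sum over $U$.
With $W_U:=\omega_{\hat U}-\omega_U\ge0$, this gives
\begin{equation}\label{telescope}
\begin{aligned}
|S|^2={}&\sum_{U\ne U_0}W_U\,T(X_U,F_U\cup V_U)+\sum_\mu\omega_{U(\mu)}T(X_\mu,V_\mu)\\
&+2\Re\sum_{U\ne U_0}\omega_US_{X_U}\ol{S_{F_U}}\;=:\;\Sigma_1+\Sigma_2+\Sigma_3.
\end{aligned}
\end{equation}
Telescoping along the branches of the tree also shows that
\begin{equation}\label{mass}
\sum_{U\ne U_0}w(X_U)W_U+\sum_\mu w_\mu\omega_{U(\mu)}=1,\qquad\sum_{U\ne U_0}|U|W_U\le1.
\end{equation}

\smallskip

{\bf Step 4: Estimates.}
The function $W_U$ is an $(\eps_U+\eps_{\hat U},D_U)$-weight. By Lemma~\ref{lem:weight} and the second part of
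(\ref{mass}),
$$
\E\Sigma_1\le B^2\sum_{U\ne U_0}w(X_U)\E W_U+CB+CB^2\sum_U|U|\sqrt{\eps_U}.
$$
The function $\omega_{U(\mu)}$ is an $(\eps_{U(\mu)},D_{\mu-1})$-weight, and $\sum_{U(\mu)=U}w_\mu\le2|U|$.
We apply Lemma~\ref{lem:weight} again. For $\mu\in\cW$, Lemma~\ref{lem:wide} allows us to take
$\beta^2=(1-\gamma)B^2$. Together with (\ref{survive}) this yields
$$
\E\Sigma_2\le B^2\sum_\mu w_\mu\E\omega_{U(\mu)}-4\gamma\kappa B^2+CB+CB^2\sum_U|U|\sqrt{\eps_U}.
$$
Consider a term of $\Sigma_3$. If $U$ is fine, partition $X_U$ into sets $Y_i\subset Z_i$, where the $Z_i$ are the
final segments that define $D_U$. By (\ref{absorb}) and (P1), $\E S_{Y_i}\ol{S_{F_U}}\omega_{\hat U}\chi_U^i=0$.
Hence
$$
|\E\omega_US_{X_U}\ol{S_{F_U}}|\le\eps_U\sum_i\E|S_{Y_i}S_{F_U}|\le CB^2|U|\eps_U.
$$
If $U$ is not fine, (\ref{w-cross}) bounds the same quantity by $C|U|(B+B^2\sqrt{\eps_U})$.

Insert these estimates in (\ref{telescope}). In view of (\ref{mass}) and (\ref{errors}) we arrive at
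$$
B^2=\E|S|^2\le B^2-4\gamma\kappa B^2+Cj_0^2B+Cj_0^22^{-j_0/2}B^2.
$$
Choose $j_0=j_0(n)$ so that the last term is at most $\gamma\kappa B^2$.
Then $B\le Cj_0^2/(\gamma\kappa)$, which does not depend on $N$.
By Lemma~\ref{lem:high}, $({\rm M}_n)$ holds, and the induction is complete.
$\qed$

\section{Characterization of Paley sets and multipliers}\label{sec:paley}

We return to $\bT^n$ and state our principal result.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $m:\Gamma\to\bC$, and put
$\|m\|_*:=\sup_{i,j}\big(\sum_{\xi\in\Delta_{ij}}|m(\xi)|^2\big)^{1/2}$. Then
\begin{equation}\label{main}
\tfrac12\|m\|_*\le\sup_\sigma\Big(\sum_{\xi\in\Gamma}|m(\xi)\hat\sigma(\xi)|^2\Big)^{1/2}\le C\|m\|_*,
\end{equation}
where $\sigma$ runs over the annihilating measures with $\|\sigma\|\le1$, and $C$ depends only on $n$.
In particular, a set $E\subset\Gamma$ satisfies $(\ref{paley})$ if and only if it satisfies $(\ref{slab})$.
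\end{theorem}

The upper bound will come from the following approximation result.

\begin{proposition}\label{prop:transfer}
For every polynomial $f=\sum_{\xi\in\Gamma}c_\xi\zeta^\xi$ there is a polynomial $g$ with frequencies in $\Gamma$
such that
$$
\|\ol f-g\|_{L^\infty(\bT^n)}\le C\Big(\sum_{i,j}\Big(\sum_{\xi\in\Delta_{ij}}|c_\xi|\Big)^2\Big)^{1/2}.
$$
\end{proposition}

\noindent
{\bf Proof.}
Let $X:=\{\xi:c_\xi\ne0\}$. Call $\xi,\xi'\in X$ {\em close} if $\xi_i/2<\xi_i'<2\xi_i$ for some $i$.
Each point is close to itself.

Suppose first that no two distinct points are close.
Let $<_i$ order $X$ by the $i$-th coordinate, the points with $\xi_i=0$ being ordered arbitrarily among themselves.
Take $q$ from $({\rm U}_n)$. Much as in \cite[\S4]{F14}, we remove the unwanted frequencies by a Riesz product.
Let $q'$ be twice the convolution of $q$ with $\prod_{\xi\in X}(1+\Re z_\xi)$.
Then $q'\in\cA^0$, $\|\ol S-q'\|_\infty\le C\|c\|_2$, and the frequencies $\alpha$ of $q'$ lie in $\{-1,0,1\}^X$.

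Substitute $z_\xi=\zeta^\xi$. This turns $S$ into $f$, and $z^\alpha$ into the monomial with frequency
$\sum_\xi\alpha_\xi\xi$. The nonzero $i$-th coordinates of the points of $X$ increase by a factor of at least two,
so each exceeds the sum of all smaller ones. As $\alpha$ is $i$-positive, $\sum_\xi\alpha_\xi\xi_i>0$, unless $\xi_i=0$
on the support of $\alpha$. Hence $\sum_\xi\alpha_\xi\xi\in\Gamma$, and $q'$ turns into a polynomial $g$ with
frequencies in $\Gamma$ and $\|\ol f-g\|_\infty\le C\|c\|_2$.

In general we use the usual random selection of an independent set in a graph.
Give the points $\xi\in X$ independent exponential times with rates $|c_\xi|$.
Let $Y$ consist of the points whose time is smaller than the times of all other points close to them.
No two distinct points of $Y$ are close, and $\xi\in Y$ with probability $p_\xi=|c_\xi|/r_\xi$,
where $r_\xi$ is the sum of $|c_{\xi'}|$ over all $\xi'$ close to $\xi$.
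Thus $f$ is the mean of the polynomials $\sum_{\xi\in Y}p_\xi^{-1}c_\xi\zeta^\xi$.
Let $g$ be the mean of their approximants. Then
$$
\|\ol f-g\|_\infty^2\le C\sum_\xi\frac{|c_\xi|^2}{p_\xi}=C\sum_\xi|c_\xi|r_\xi
\le3C\sum_{i,j}\Big(\sum_{\xi\in\Delta_{ij}}|c_\xi|\Big)^2,
$$
because close points lie in slabs $\Delta_{ij}$ and $\Delta_{ij'}$ with $|j-j'|\le1$ for some $i$.
$\qed$

\medskip

\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
Let $b$ be finitely supported on $\Gamma$ with $\|b\|_2\le1$, and put $c_\xi:=\ol{m(\xi)b_\xi}$.
Every $\xi$ lies in at most $n$ slabs. By the Cauchy--Schwarz inequality in each slab,
Proposition~\ref{prop:transfer} gives $g$ with $\|\ol f-g\|_\infty\le C\|m\|_*$.
If $\sigma$ is annihilating, then
$$
\Big|\sum_\xi b_\xi m(\xi)\hat\sigma(\xi)\Big|=\Big|\int(\ol f-g)\,d\sigma\Big|\le C\|m\|_*\|\sigma\|.
$$
This proves the upper bound in (\ref{main}).

For the lower bound fix $i,j$. Let $k$ be the modulated Fej\'er kernel on $\bT$ with
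$\hat k(l)=(1-|2^{-j-1}l-1|)_+$, so that $\|k\|_1=1$.
Let $\sigma$ be the product of the measure with density $k$ in the $i$-th variable and unit masses at $1$ in the others.
Then $\|\sigma\|=1$ and $\hat\sigma(\xi)=\hat k(\xi_i)$.
Hence $\sigma$ is annihilating and $\hat\sigma\ge1/2$ on $\Delta_{ij}$.
$\qed$

\begin{remark}
The constant $C$ in $(\ref{main})$ is at least $\sqrt n$, whereas for chains it is absolute \cite{F14}.
To see this, let $m$ be the indicator of the $n$ unit vectors, and let $\sigma$ be the measure of norm one on the
diagonal of $\bT^n$ for which $\hat\sigma$ is the indicator of $\{\xi_1+\dots+\xi_n=1\}$.
\end{remark}

\section{Interpolation of Taylor coefficients}\label{sec:interpolation}

We close with two consequences for analytic functions.

\begin{corollary}\label{cor}
Let $n\ge1$ and let $E\subset\Gamma$ satisfy $(\ref{slab})$.

$(a)$ For $p<\infty$, every polynomial $f=\sum_{\xi\in E}c_\xi\zeta^\xi$, and every probability measure $\nu$ on
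$\bT^n$ that represents the origin for $A(\bD^n)$, we have $\|f\|_{L^p(\nu)}\le C_{p,E}\|c\|_2$.

$(b)$ For every $c\in\ell^2(E)$ there is $h\in A(\bD^n)$ with $\hat h(\xi)=c_\xi$ for $\xi\in E$ and
$\|h\|_\infty\le C_E\|c\|_2$.
\end{corollary}

\noindent
{\bf Proof.}
Let $c$ be finitely supported with $\|c\|_2=1$, and take $g$ from Proposition~\ref{prop:transfer}.
Then $\big|fg-|f|^2\big|\le C_E|f|$ on $\bT^n$.
Since $\int(fg)^kd\nu=0$ for integers $k\ge1$, we get
$\int|f|^{2k}d\nu\le C_{k,E}\int(1+|f|^{2k-1})d\nu$, which implies (a).

For $t\ge C_E$ we have $\Re(t^2+fg)\ge\frac12(t^2+|f|^2)$ on $\bT^n$.
So $h_0:=t^2f/(t^2+fg)$ belongs to $A(\bD^n)$, $|h_0|\le t$, and $|f-h_0|\le2t^{-2}|f|^2|g|$.
By (a) for Haar measure, $\|f-h_0\|_2\le1/4$ for a suitable $t$ depending only on $n$ and $E$.
By density, every $c\in\ell^2(E)$ is within $\|c\|_2/2$ of the coefficients on $E$ of a function in $A(\bD^n)$ of norm at
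most $t\|c\|_2$. Iteration gives (b).
$\qed$

\smallskip

For $n=1$, part (b) is the classical interpolation theorem for lacunary Taylor coefficients,
and for lacunary chains it goes back to Fournier \cite{F69}.
In the disc and the bidisc there are much stronger results on the size of Taylor coefficients,
due to Kislyakov \cite{Kislyakov}, see also \cite{Bourgain}. We do not extend those to higher dimensions.
Condition (\ref{slab}) is necessary for Paley's inequality, but we make no such claim for (a) or (b).
For instance, for $n\ge2$ a Cartesian product of infinite lacunary sequences violates (\ref{slab}), and hence
(\ref{paley}), and is not covered by Corollary~\ref{cor}.

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:chain}}

Call a chain {\em admissible} if it satisfies (a). The empty chain is admissible.
Deleting points from an admissible chain merges blocks and preserves admissibility,
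since the core of a merged block contains the old cores.
Choose an admissible chain that minimizes $\sum_\mu w_\mu^2$, where $w_\mu:=w(X_\mu)$.

Put $\eps:=1/100$ and $\rho:=1/400$.
For each $\mu$ let $\lambda=\lambda(\mu)$ be the largest index less than $\mu$ with
$w_\lambda+\dots+w_{\mu-1}\ge\eps w_\mu$, and let $\lambda:=1$ if there is none. In both cases
\begin{equation}\label{gap}
\sum_{\lambda<k<\mu}w_k<\eps w_\mu.
\end{equation}
Call $\mu$ {\em regular} if $w_\lambda\le4w_\mu$.
Consider the irregular indices with a given value of $\lambda(\mu)$, and apply (\ref{gap}) to the largest of them.
It shows that their blocks have total mass at most $(1+\eps)w_\lambda/4\le w_\lambda/2$.
So the regular blocks carry at least half of the mass of $X$.

We claim that $Z:=X_\lambda\cup\dots\cup X_\mu$ is wide whenever $\mu$ is regular.
This will prove the lemma. Indeed, among the intervals of indices $[\lambda(\mu),\mu]$ with $\mu$ regular
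there is a disjoint subfamily carrying at least half of the mass of their union.
Merging the blocks within each member of this subfamily, we obtain a chain with properties (a) and (b).

Suppose that $\mu$ is regular and $Z$ is not wide. Normalize the masses so that $w_\mu=1$, and let
$Y:=Z\setminus X_\mu$. Then $w(Z)\le6$, so the incomparable pairs in $Z$ have total mass less than $36\eta<\rho^2$.
In particular, every point of $Z$ has mass less than $\rho$.

Let $Z':=\{a\in X_\mu:a\not\succ e_{\lambda-1}\}$ if $\lambda>1$, and $Z':=\emptyset$ if $\lambda=1$.
If $\lambda>1$, the cores contained in $Y$ have total mass at least $\eps/2$.
Each of their points $b$ is incomparable with each $a\in Z'$, because $a\succ b$ would give $a\succ e_{\lambda-1}$ and
$a\prec b$ would give $a\in D_{\mu-1}$. Hence $w(Z')\le2\rho^2/\eps\le\rho$.

Call $x\in X_\mu\setminus Z'$ {\em good} if the points of $Z$ incomparable with $x$ have mass at most~$\rho$.
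The points of $X_\mu$ that are not good have mass at most $2\rho$.
Let $t(x):=w(\{a\in X_\mu:a\le_1x\})$. No point $b\in Y$ satisfies $b\succ x$.
Thus, for good $x$, the set $\{a\in Z:a\preceq x\}$ is obtained from $Y\cup\{a\in X_\mu:a\le_1x\}$ by removing only
points incomparable with $x$, and
\begin{equation}\label{cut}
w(Y)+t(x)-\rho\le w(\{a\in Z:a\preceq x\})\le w(Y)+t(x).
\end{equation}
The points with $\eps\le t(x)\le2\eps$ have mass at least $\eps-\rho>2\rho$, so one of them, $x_1$, is good.
The points with $0.5\le t(x)\le0.6$ have mass greater than $3\rho$, so one of them, $x_2$, is good and comparable
with $x_1$. Then $e_{\lambda-1}\prec x_1\prec x_2\prec e_\mu$, where the outer terms are omitted if
$\lambda=1$ or $\mu=K$.

Replace $e_\lambda,\dots,e_{\mu-1}$ by $x_1,x_2$. This divides $Z$ into three new blocks and leaves the other blocks
and their cores unchanged. By (\ref{cut}), the first new block has mass between $w(Y)+\eps-\rho$ and $w(Y)+2\eps$.
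Its part outside the core has mass at most $w(Y)/2+w(Z')\le w(Y)/2+\rho$, which is at most half of its mass.
The other two blocks have masses in $[0.4,0.6]$. Their points outside the cores are incomparable with $x_1$ or
$x_2$, respectively, and so have mass at most $\rho$. The new chain is therefore admissible.

If $\lambda<\mu$, then $w(Y)\le w_\lambda+\eps$ by (\ref{gap}), and $w_\lambda\le4$.
The squares of the three new masses add up to at most
$$
(w_\lambda+3\eps)^2+0.72<w_\lambda^2+1=w_\lambda^2+w_\mu^2.
$$
If $\lambda=\mu=1$, they add up to at most $4\eps^2+0.72<w_\mu^2$.
Either way the minimality of the chain is contradicted, and the claim follows.
$\qed$

\end{document}
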